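\documentclass[twocolumn,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{bm}

\renewcommand{\k}{{\bf k}}
\newcommand{\p}{{\bf p}}
\newcommand{\q}{{\bf q}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\bpi}{{\bm\pi}}
\newcommand{\bkap}{{\bm\kappa}}
\newcommand{\nx}{n_{\rm ex}}
\newcommand{\ain}{a_{\rm in}}
\newcommand{\aout}{a_{\rm out}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{Absence of sharp Bose polarons at finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exact spectrum of a mobile impurity coupled to a thermal Bose
gas through a Feshbach resonance. Truncated variational theories of this
Bose polaron generate additional quasiparticle branches at each order, which
led Field, Levinsen and Parish to conjecture that the branches merge into a
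broadened line in the exact theory. We prove that no sharp branch survives
and that no gap remains. The result applies to their two-channel Hamiltonian
with a smooth ultraviolet cutoff, for ideal and Bogoliubov gases, at every
temperature $T>0$ and for every mass ratio, detuning and nonzero coupling.
For almost every momentum the spectrum is purely absolutely continuous.
Hence the quasiparticle residue is exactly zero, the Ramsey contrast decays
to zero, and the residues of all variational branches vanish as the ansatz
is enlarged. The proof needs no small parameter. It shows that a sharp
thermal quasiparticle would be transparent to classical waves of the medium,
whereas a fast and intense wave packet always imprints a Stark phase on the
impurity. The conjectured $T^{3/4}$ and linear laws are shown to bound the
thermal broadening from above. We do not determine whether they are attained.
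\end{abstract}

\maketitle

\section{Introduction}

Whether a particle dressed by a quantum medium keeps a sharply defined energy
is one of the basic questions of many-body physics. Cold atoms allow it to be
asked at any interaction strength. In particular, the Bose polaron, an
impurity in a Bose gas, has been probed across Feshbach
resonances~\cite{Jorgensen,Hu} and over a wide range of
temperatures~\cite{Yan,Etrych}; see Ref.~\cite{Review} for a review.

Its theory at finite temperature has been controversial. Going beyond
perturbation theory~\cite{Levinsen}, Guenther et al.~\cite{Guenther} found
from an extended ladder approximation that the attractive polaron splits in
two. Field, Levinsen and Parish~\cite{Field} then applied the variational
method of Ref.~\cite{Liu} and obtained one further branch for each thermal
hole in the ansatz. Extrapolating to infinitely many holes, they conjectured
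that the exact polaron is a single broad peak, with a width proportional to
$T^{3/4}$ in an ideal gas and to $T$ in the phonon regime.

Later calculations have not settled the matter. A dynamical variational
approach~\cite{Dzsotjan} and path-integral Monte Carlo~\cite{Pascual} show no
splitting, while the extended ladder approximation has recently produced one
in two dimensions~\cite{Velasco}. The strongest results are the exact
solutions for an infinitely heavy impurity in an ideal
gas~\cite{Drescher21,Drescher24,Hryhorchak}. They rest on a reduction to a
one-body problem, which is lost once the impurity recoils.

There are also rigorous results on related questions. Narnhofer, Requardt and
Thirring~\cite{NRT} showed, assuming sufficient decay of correlations, that
thermal quasiparticles with a sharp dispersion cannot scatter. This leaves
one with the task of proving that a given model does scatter. For a fixed
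two-level system in a thermal Bose field, the thermal spectrum has been
determined at weak coupling~\cite{JP} and at weak tunneling~\cite{KMS}.
Diffusion has been proved for a heavy, weakly coupled lattice particle in
four or more dimensions~\cite{DRF}. To our knowledge, no exact result on the
thermal broadening has been available for a mobile Bose polaron at strong
coupling.

Here we provide such a result. For the Hamiltonian of Ref.~\cite{Field} with
a smooth cutoff, we prove that at any $T>0$ the exact spectrum contains no
sharp branch and no gap. No restriction is placed on the mass ratio or the
interaction strength, and the medium may be ideal or of Bogoliubov type,
condensed or normal. This establishes that the exact polaron is broadened
and that its spectrum is a single continuum. We do not prove that the line
has only one maximum, and we bound its width only from above.

Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:formal} gives an
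exact formulation of its thermal dynamics. The main theorem and its
consequences for the variational branches appear in Sec.~\ref{sec:result},
and its proof in Sec.~\ref{sec:origin}. Section~\ref{sec:width} bounds the
broadening, and Sec.~\ref{sec:conclusion} collects our conclusions. Two
appendices contain the supporting estimates.

\section{Model}\label{sec:model}

We work in three dimensions and set $\hbar=k_B=1$. The medium has the
Hamiltonian $H_0=\int d^3k\,E_\k\beta^\dag_\k\beta_\k$, with
\begin{equation}
E_\k=\sqrt{\epsilon_\k(\epsilon_\k+2g_Bn_0)},\qquad
\epsilon_\k=\frac{k^2}{2m_B}.
\end{equation}
Here $m_B$ is the boson mass, $n_0\geq0$ the condensate density, and
$g_B\geq0$ the boson-boson coupling. The bare boson operator is
$b_\k=u_\k\beta_\k-v_\k\beta^\dag_{-\k}$, where $u_\k>0$,
$u_\k^2-v_\k^2=1$ and $v_\k/u_\k=g_Bn_0/(\epsilon_\k+g_Bn_0+E_\k)$.

The impurity is either an open-channel atom $|c\rangle$ of mass $m$ or a
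closed-channel molecule $|d\rangle$ of mass $M=m+m_B$. We denote its position
and momentum by $\x$ and $\bpi$, and write $\sigma_c=|c\rangle\langle c|$,
$\sigma_d=|d\rangle\langle d|$ and
$\sigma^+=(\sigma^-)^\dag=|d\rangle\langle c|$. For one impurity, the
two-channel Hamiltonian of Ref.~\cite{Field} is $H=H_0+h+V$, where
\begin{subequations}\label{eq:H}
\begin{align}
h&=\frac{\bpi^2}{2m}\,\sigma_c+\Big(\frac{\bpi^2}{2M}+\nu\Big)\sigma_d,\\
V&=g\left[\sigma^+\psi(\x)+\sigma^-\psi^\dag(\x)\right],\\
\psi(\x)&=\sqrt{n_0}+\int\frac{d^3k}{(2\pi)^{3/2}}\,
\chi_\k\,e^{i\k\cdot\x}\,b_\k .
\end{align}
\end{subequations}
The coupling $g\neq0$ and the detuning $\nu$ fix the scattering length and
the range parameter. Both are arbitrary, so unitarity is included. We allow
$0<m\leq\infty$, with $M/m=1$ for $m=\infty$.

We depart from Ref.~\cite{Field} only in the shape of the ultraviolet cutoff.
Instead of a step function, $\chi_\k$ is a smooth, isotropic and rapidly
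decreasing function with $0<\chi_\k\leq1$. An example is
$e^{-k^2/\Lambda^2}$ with any finite $\Lambda$.

\subsection{Thermal state of the medium}

Before the impurity is injected, the medium is in the Gaussian state with
occupations
\begin{equation}
f_\k=\frac1{e^{(E_\k-\mu)/T}-1}.
\end{equation}
Up to the critical temperature $T_c$ we have $\mu=0$, while above it $n_0=0$
and $\mu<0$. The equation of state that determines $n_0$ and $\mu$ plays no
role below. What matters is that $f_\k$ is smooth and strictly positive for
$\k\neq0$, and that the density of thermal bosons
\begin{equation}\label{eq:nex}
\nx=\int\frac{d^3k}{(2\pi)^3}\,(u_\k^2+v_\k^2)f_\k
\end{equation}
is finite.

\section{Exact formulation}\label{sec:formal}

Following Araki and Woods~\cite{AW}, we represent the thermal state as the
vacuum $\Omega$ of two kinds of bosonic excitations, particles ($s=+$) and
holes ($s=-$), by setting
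\begin{equation}
\beta_\k=\sqrt{1+f_\k}\,a_{+,\k}+\sqrt{f_\k}\,a^\dag_{-,-\k}.
\end{equation}
The operator $a^\dag_{s\k}$ adds momentum $\k$ and energy $sE_\k$. The field
becomes
\begin{align}\label{eq:psi}
\psi(\x)=\sqrt{n_0}+\sum_s\int\frac{d^3k}{(2\pi)^{3/2}}
\big[&\alpha_{s\k}e^{i\k\cdot\x}a_{s\k}\nn\\
&+\gamma_{s\k}e^{-i\k\cdot\x}a^\dag_{s\k}\big],
\end{align}
with the square-integrable coefficients
\begin{align}
\alpha_+&=\chi u\sqrt{1+f}, & \alpha_-&=-\chi v\sqrt f,\nn\\
\gamma_+&=-\chi v\sqrt{1+f}, & \gamma_-&=\chi u\sqrt f .
\end{align}
On the space $L^2(\mathbb R^3;\mathbb C^2)\otimes\mathcal F$, where
$\mathcal F$ is the Fock space of particles and holes, time evolution is
generated by
\begin{equation}\label{eq:L}
L=h+L_B+V,\quad L_B=\sum_s\int d^3k\,sE_\k\,a^\dag_{s\k}a_{s\k}.
\end{equation}
Appendix~\ref{app:dyson} constructs the unitary group $e^{-iLt}$ from its
Dyson series, which converges at all times.

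\subsection{Spectral function}

The total momentum
${\bf P}=\bpi+\sum_s\int d^3k\,\k\,a^\dag_{s\k}a_{s\k}$ commutes with $L$. In
the frame of the impurity~\cite{LLP}, a state $\Psi$ is thus a function
$\Psi(\p)\in\mathbb C^2\otimes\mathcal F$ of the total momentum, and $L$ acts
at each $\p$ as an operator $L(\p)$. The Ramsey response and the injection
spectral function of an impurity with momentum $\p$ are given by
\begin{align}\label{eq:S}
S(\p,t)&=\langle c,\Omega|e^{-iL(\p)t}|c,\Omega\rangle\nn\\
&=\int d\omega\,A(\p,\omega)\,e^{-i\omega t}.
\end{align}
By Wick's theorem, the Dyson series of Eq.~\eqref{eq:S} agrees term by term
with that of the thermal correlator $\langle c_\p(t)c^\dag_\p\rangle$ in the
thermodynamic limit. At this stage $A(\p,\omega)\,d\omega$ is only known to
be a probability measure, which might contain delta functions.

We will use the space-time translations and their spectral projections,
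\begin{equation}
\cU(\y,t)=e^{i{\bf P}\cdot\y-iLt}
=\int e^{i\p\cdot\y-i\omega t}\,d\mathsf E(\p,\omega).
\end{equation}
We call a vector $\Phi$ \emph{singular} if $\mathsf E(B)\Phi=\Phi$ for some
set $B\subset\mathbb R^4$ of zero volume. A wave packet on a sharp
quasiparticle branch is singular, because the graph of a dispersion relation
has zero volume.

\section{Exact polaron spectrum}\label{sec:result}

Our main result is the following.

\medskip
\noindent\textbf{Theorem.} \emph{Let $T>0$ and $g\neq0$, and let all other
parameters be as in Sec.~\ref{sec:model}.}

\emph{(i) For almost every $\p$, the operator $L(\p)$ has purely absolutely
continuous spectrum. In particular, $A(\p,\omega)$ is an integrable function
of $\omega$, with no delta peak and no other singular part.}

\emph{(ii) There is no nonempty open region of $(\p,\omega)$ in which $A$
vanishes almost everywhere.}
\medskip

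Part (i) concerns the whole operator. It therefore rules out sharp attractive,
repulsive and molecular branches alike, whether or not they overlap with the
bare impurity. By the Riemann-Lebesgue lemma, $S(\p,t)\to0$ as $t\to\infty$
for almost every $\p$. The same then holds for the Ramsey signal of any wave
packet or thermal cloud of impurities. Part (ii) says that whatever peaks the
spectrum has are joined in one continuum.

For $m=\infty$, $L(\p)$ is independent of $\p$ and there are no exceptional
momenta. For finite $m$, the theorem makes no statement about one prescribed
momentum, such as the value $\p=0$ used in the numerics of
Refs.~\cite{Guenther,Field}. It does exclude a sharp branch on any set of
momenta of positive volume, however small and however close to $\p=0$.

\subsection{Residues of the variational branches}

The variational method of Refs.~\cite{Liu,Field} projects the equation of
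motion onto products of impurity and medium operators, using the thermal
scalar product. Acting on $\Omega$, these products create states with a
definite channel and definite numbers of particles and holes. The ansatz
obtained from $n$ commutations with $H$ spans all such sectors that can be
reached from $|c,\Omega\rangle$ by at most $n$ applications of $V$. If
$\Pi_n$ projects onto them, the variational spectral function $A_n$ is that
of $\Pi_nL(\p)\Pi_n$.

The Dyson series of the resulting response $S_n$ agrees with that of $S$
through order $n$. In both series the $j$th term is bounded by
$(C|t|)^j/\sqrt{j!}$, with $C$ independent of $n$
(Appendix~\ref{app:dyson}). Hence $S_n(\p,t)\to S(\p,t)$ for every $t$, and
the probability measures $A_n\,d\omega$ converge weakly to $A\,d\omega$.
Distribution functions that converge to a continuous limit do so uniformly.
Part (i) therefore gives, for almost every $\p$,
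\begin{equation}\label{eq:polya}
\lim_{n\to\infty}\ \sup_{E}\left|\int_{-\infty}^E d\omega\,
[A_n(\p,\omega)-A(\p,\omega)]\right|=0 .
\end{equation}
In particular, the largest residue of any variational branch tends to zero.
This is a precise form of the extrapolation made in Ref.~\cite{Field}.

\section{Origin of polaron broadening}\label{sec:origin}

To prove the theorem, we show that a singular vector contains no incoming or
outgoing excitations. At $T>0$ this makes it transparent to classical waves
of the medium. We then construct a wave to which no state is transparent.

\subsection{Incoming and outgoing excitations}

Let $\cT$ be the space of smooth functions $F_s(\k)$ with compact support
away from $\k=0$. We write
$a^\dag(F)=\sum_s\int d^3k\,F_s(\k)a^\dag_{s\k}$ and
$F_t=e^{-isE_\k t}F$. The Hessian of $E_\k$ is nondegenerate for $\k\neq0$,
so the stationary phase estimate~\cite{Stein} gives
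\begin{equation}\label{eq:disp}
\sup_\x\Big|\sum_s\int d^3k\,e^{i\k\cdot\x}F_{t,s}(\k)\Big|
\leq \frac{C_F}{(1+|t|)^{3/2}} .
\end{equation}

We introduce asymptotic operators in the standard way~\cite{HK}. The operator
$a^{(t)}(F)=e^{iLt}a(F_t)e^{-iLt}$ obeys
\begin{equation}\label{eq:j}
\frac{d}{dt}a^{(t)}(F)=-ij_t,\qquad
j_t=e^{iLt}[a(F_t),V]e^{-iLt}.
\end{equation}
Since $V$ is linear in the field, $[a(F_t),V]$ is a $2\times2$ matrix
function of $\x$ and contains no medium operators. Equation~\eqref{eq:disp}
bounds it in operator norm,
\begin{equation}\label{eq:jbound}
\|j_t\|\leq C(1+|t|)^{-3/2},
\end{equation}
regardless of how the impurity moves. Thus $a^{(t)}(F)$ has limits $\ain(F)$
and $\aout(F)$ as $t\to-\infty$ and $t\to+\infty$, which differ from $a(F)$
by bounded operators. Each family obeys the canonical commutation relations
(Appendix~\ref{app:dyson}) and is covariant:
\begin{equation}\label{eq:cov}
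\cU(\y,t)\,a_{\rm in/out}(F)\,\cU(\y,t)^\dag
=a_{\rm in/out}(e^{i\k\cdot\y}F_t).
\end{equation}

\subsection{Singular states contain no asymptotic excitations}

We now show that every singular vector $\Phi$ satisfies
\begin{equation}\label{eq:vac}
\ain(F)\Phi=\aout(F)\Phi=0\qquad\text{for all }F\in\cT .
\end{equation}
We treat $\ain$. The argument for $\aout$ is the same with $t\to-t$.

\emph{At most one excitation.} Take $F$ normalized, abbreviate
$\ain=\ain(F)$, and let $\Pi$ project onto $\ain^\dag\ain\geq2$. In the
number basis one sees that $\Pi=X\ain^2$ with a bounded operator $X$.

Consider $\Psi=\varphi\otimes e^{a^\dag(G)}\Omega$, with $\varphi$ a Schwartz
function and $G\in\cT$. Such vectors span a dense subspace, and
$\sup_\p\|\Psi(\p)\|<\infty$. For $t>0$, the vector $\cU(\y,t)\Psi$ is an
eigenvector of $a^{(-t)}(F)$, with eigenvalue
$z=\langle F_{-t},e^{i\k\cdot\y}G\rangle$. By Eq.~\eqref{eq:disp},
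$|z|\leq C(1+t)^{-3/2}$ uniformly in $\y$. Write
\begin{equation}
\ain=a^{(-t)}+R_t,\qquad R_t=i\int_{-\infty}^{-t}dr\,j_r ,
\end{equation}
so that $\|R_t\|\leq C(1+t)^{-1/2}$. The equal-time commutator
$[a^{(r)},j_r]$ vanishes, and therefore
\begin{equation}
[a^{(-t)},R_t]=i\int_{-\infty}^{-t}dr\,[a^{(-t)}-a^{(r)},j_r]
\end{equation}
is a bounded operator with norm at most $C/(1+t)$. It follows that
\begin{equation}\label{eq:two}
\ain^2\,\cU(\y,t)\Psi=\big(z^2+2zR_t+R'_t\big)\,\cU(\y,t)\Psi ,
\end{equation}
where $R'_t=R_t^2+[a^{(-t)},R_t]$ is independent of $\y$ and
$\|R'_t\|\leq C/(1+t)$.

For any vector $\Xi$, Plancherel's theorem gives
\begin{equation}\label{eq:planch}
\int d^3y\,|\langle\Xi,\cU(\y,t)\Psi\rangle|^2
\leq(2\pi)^3\|\Xi\|^2\sup_\p\|\Psi(\p)\|^2 .
\end{equation}
We multiply Eq.~\eqref{eq:two} by $X$ and apply Eq.~\eqref{eq:planch} to each
of the three terms. This yields
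$\int d^3y\,|\langle\Pi\Xi,\cU(\y,t)\Psi\rangle|^2\leq C/(1+t)^2$, and hence
\begin{equation}
\int d^3p\int_0^\infty\! dt\,
\big|\langle(\Pi\Xi)(\p),e^{-iL(\p)t}\Psi(\p)\rangle\big|^2<\infty .
\end{equation}
A finite complex measure whose Fourier transform is square integrable on a
half-line is absolutely continuous (Appendix~\ref{app:dyson}). Applying this
at almost every $\p$, we find that the measure
$\langle\Pi\Xi,d\mathsf E(\p,\omega)\Psi\rangle$ is absolutely continuous on
$\mathbb R^4$. Thus $\Pi\,\mathsf E(B)=0$ for every set $B$ of zero volume,
and so $\ain(F)^2\Phi=0$ for all $F\in\cT$.

Two annihilation operators are needed in this step. A single one would give
the decay $t^{-1/2}$, which just fails to be square integrable.

\emph{No excitation.} We have shown that $\Phi$ has finitely many incoming
excitations in any finite set of modes. Applying $\ain(F)^2\Phi=0$ to
$F+F'$, we obtain $\ain(F')\ain(F)\Phi=0$. The vector $\Phi_1=\ain(F)\Phi$ is
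therefore annihilated by every $\ain(F')$. For
$\Phi_2=\ain^\dag(F)\Phi_1$, Eq.~\eqref{eq:cov} then gives
\begin{equation}\label{eq:conv}
\langle\Phi_2,\cU(\y,t)\Phi_2\rangle=
\langle F,e^{i\k\cdot\y}F_t\rangle\,
\langle\Phi_1,\cU(\y,t)\Phi_1\rangle .
\end{equation}
The spectral measure of $\Phi_2$ is thus the convolution of that of $\Phi_1$
with that of one free excitation.

Restrict the spectral measure of $\Phi_1$ to the momenta where
$\|\Phi_1(\p)\|\leq n$. By Eqs.~\eqref{eq:disp} and \eqref{eq:planch}, the
right side of Eq.~\eqref{eq:conv} is then square integrable over $(\y,t)$, so
the convolution is absolutely continuous. Letting $n\to\infty$, monotone
convergence shows that $\Phi_2$ has an absolutely continuous spectral
measure. It is therefore orthogonal to $\Phi$, and
$\|\ain(F)\Phi\|^2=\langle\Phi,\Phi_2\rangle=0$. This proves
Eq.~\eqref{eq:vac}.

\subsection{Transparency to classical waves}

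Given a smooth function $\eta(\q)$ with compact support away from zero,
choose
\begin{equation}\label{eq:F}
F_+(\q)=\frac{\eta(\q)}{\sqrt{1+f_\q}},\qquad
F_-(\q)=\frac{\eta^*(-\q)}{\sqrt{f_\q}} .
\end{equation}
This is the step that requires $T>0$. With this choice, Eq.~\eqref{eq:psi}
shows that the commutator of $V$ with $a^\dag(F_t)$ is Hermitian:
\begin{equation}\label{eq:D}
D_t\equiv[V,a^\dag(F_t)]=\zeta_t(\x)\sigma^++\zeta_t^*(\x)\sigma^- ,
\end{equation}
where
\begin{align}\label{eq:zeta}
\zeta_t(\x)=g\int\frac{d^3q}{(2\pi)^{3/2}}\,\chi_\q
\big[&u_\q\eta(\q)e^{i\q\cdot\x-iE_\q t}\nn\\
&-v_\q\eta^*(\q)e^{-i\q\cdot\x+iE_\q t}\big].
\end{align}
Thus $D_t$ is the drive exerted on the impurity by a classical wave of the
medium. Let $U_\zeta(t,t')$ be the unitary propagator of $L+D_t$, and define
\begin{equation}
\cS(t,t')=e^{iLt}U_\zeta(t,t')e^{-iLt'} .
\end{equation}
Since $\int dt\,\|D_t\|<\infty$, this operator has norm limits when either
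time becomes infinite.

Because $D_t$ commutes with the medium operators, we have
$Ve^{a^\dag(F_t)}=e^{a^\dag(F_t)}(V+D_t)$. Inserting this in the Dyson series
gives
\begin{equation}\label{eq:mollow}
e^{-iL(t-t')}e^{a^\dag(F_{t'})}=e^{a^\dag(F_t)}U_\zeta(t,t')
\end{equation}
on the dense domain $\cD$ of Appendix~\ref{app:dyson}. This is a thermal
version of the familiar equivalence between a coherent state and a classical
drive~\cite{Mollow}.

Let $Q_t$ project onto the kernel of $a^{(t)}(F)$. The projector onto the
kernel of $a(F_t)$ is unchanged when multiplied on the right by
$e^{a^\dag(F_t)}$. Equation~\eqref{eq:mollow} with $t'=0$ therefore implies
\begin{equation}
Q_t\,e^{a^\dag(F)}\Xi=Q_t\,\cS(t,0)\,\Xi,\qquad\Xi\in\cD .
\end{equation}
As $t\to\pm\infty$, $Q_t$ converges in norm to the projectors onto the
kernels of $\aout(F)$ and $\ain(F)$. A singular vector $\Phi$ lies in both
kernels, so
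\begin{equation}
\langle\Phi,\cS(+\infty,0)\Xi\rangle=\langle\Phi,e^{a^\dag(F)}\Xi\rangle
=\langle\Phi,\cS(-\infty,0)\Xi\rangle .
\end{equation}
Using $\cS(t,t')=\cS(t,0)\cS(t',0)^\dag$, we conclude that
\begin{equation}\label{eq:transparent}
\cS(+\infty,-\infty)\,\Phi=\Phi\qquad\text{for every }\eta .
\end{equation}
This is a counterpart, for the present model, of the no-scattering theorem of
Ref.~\cite{NRT}. It holds for waves of arbitrarily large amplitude, and it
has required no assumption on the decay of correlations.

\subsection{Stark phase of a fast pulse}

To contradict Eq.~\eqref{eq:transparent} we use a fast probe, in the spirit
of the high-velocity method of inverse scattering~\cite{EW}. Fix a smooth
function $w\not\equiv0$ supported in the unit ball, and let
$W(\y)=(2\pi)^{-3/2}\int d^3q\,w(\q)e^{i\q\cdot\y}$. We take
\begin{equation}\label{eq:pulse}
\eta(\q)=\frac{\lambda\,w(\q-\k)}{g\chi_\q u_\q},\qquad
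\k=K\bkap,\quad \lambda^2=\lambda_0K^3 ,
\end{equation}
where $1\leq|\bkap|\leq2$, $\lambda_0>0$ is fixed, and $K\to\infty$. This
choice is possible because $g\chi_\q\neq0$.

The pulse crosses the origin at $t=0$, and it drives the two channels far off
resonance, with detunings
\begin{equation}\label{eq:Delta}
\Delta_c=E_\k-\frac{k^2}{2M},\qquad \Delta_d=-E_\k-\frac{k^2}{2m}.
\end{equation}
Both are of order $K^2$. The pulse thus produces Stark shifts
$|\zeta|^2/\Delta_{c,d}$ of order $K$ during a time of order $1/K$. The
accumulated phase is
\begin{align}\label{eq:Theta}
\Theta_\bkap(\x)={}&\frac{2\lambda_0m_B^2}{|\bkap|^3}
\Big(\frac Mm\,\sigma_c-\frac mM\,\sigma_d\Big)\nn\\
&\times\int_{-\infty}^\infty dr\,
\big|W(\x-r\bkap/|\bkap|)\big|^2 .
\end{align}
Appendix~\ref{app:pulse} makes this exact. Denoting the average over the
shell $1\leq|\bkap|\leq2$ by $\int_\bkap$, we prove there that for any
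vectors $\Xi$ and $\Psi$,
\begin{equation}\label{eq:kick}
\lim_{K\to\infty}\int_\bkap
\big|\big\langle\Xi,\big[\cS(t,t')-e^{-i\Theta_\bkap}\big]\Psi\big\rangle\big|=0
\end{equation}
whenever $-\infty\leq t'<0<t\leq\infty$. If $t$ and $t'$ have the same sign,
the same holds with $e^{-i\Theta_\bkap}$ replaced by $1$. The average over
$\bkap$ is what spares us from having to control the motion of the impurity:
wherever it goes, it can stay close to only a small fraction of the pulses.

The function $W$ is real analytic and not identically zero, so the line
integral in Eq.~\eqref{eq:Theta} is positive for almost every $\x$. We fix
$\lambda_0$ so small that $\|\Theta_\bkap\|\leq\pi$ for all $\bkap$. Then
\begin{equation}\label{eq:inj}
\big(e^{-i\Theta_\bkap}-1\big)\Psi=0\quad\text{implies}\quad\Psi=0 .
\end{equation}

\subsection{Absence of sharp branches and of gaps}

Let $\Phi$ be singular. We combine Eqs.~\eqref{eq:transparent} and
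\eqref{eq:kick}, letting $\Xi$ run through a countable dense set. This gives
$(e^{-i\Theta_\bkap}-1)\Phi=0$ for almost every $\bkap$, and so $\Phi=0$ by
Eq.~\eqref{eq:inj}. Every vector therefore has an absolutely continuous
spectral measure on $\mathbb R^4$. Apply this to the vectors
$\Psi(\p)=e^{-p^2}\Psi_j$, with $\{\Psi_j\}$ dense in
$\mathbb C^2\otimes\mathcal F$. By Fubini's theorem, for almost every $\p$
all the $\Psi_j$ have absolutely continuous spectral measures for $L(\p)$.
This proves part (i).

For part (ii), suppose that $A$ vanishes almost everywhere on a product
$O\times I$ of nonempty open sets. Let $\Psi=\varphi|c\rangle\otimes\Omega$
be a nonzero wave packet with momenta in $O$. Let $\phi\not\equiv0$ be such
that $\int dt\,\phi(t)e^{-i\omega t}$ is smooth with compact support in $I$.
Then
\begin{equation}\label{eq:gap}
\int dt\,\phi(t)\,e^{-iLt}\Psi=0 .
\end{equation}
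All the $a(F)$ annihilate $\Psi$. Hence, for $r>0$ and $\Xi\in\cD$,
Eq.~\eqref{eq:mollow} gives
\begin{equation}
\langle e^{a^\dag(F_r)}\Xi,e^{-iLt}\Psi\rangle
=\langle\Xi,U_\zeta(r,r-t)\Psi\rangle .
\end{equation}
Equation~\eqref{eq:gap} thus persists in the presence of any pulse:
\begin{equation}
\int dt\,\phi(t)\,\cS(r,r-t)\,e^{iL(r-t)}\Psi=0 .
\end{equation}
Now let $K\to\infty$, using Eq.~\eqref{eq:kick} and dominated convergence.
The Stark phase appears only for $t>r$. Subtracting $e^{iLr}$ times
Eq.~\eqref{eq:gap}, we find for almost every $\bkap$ that
\begin{equation}
\big(e^{-i\Theta_\bkap}-1\big)\,e^{iLr}\int_r^\infty dt\,
\phi(t)\,e^{-iLt}\Psi=0 .
\end{equation}
By Eq.~\eqref{eq:inj}, the integral vanishes for every $r>0$.
Differentiating with respect to $r$ gives $\phi(r)=0$ for $r>0$. Since $\phi$
is an entire function, $\phi\equiv0$. This contradiction proves part (ii).

\section{Size of the broadening}\label{sec:width}

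The theorem does not say how wide the lines are. We complement it with an
elementary upper bound, which holds at every momentum, including $\p=0$.

Thermal fluctuations can be represented as classical noise added to the
vacuum field~\cite{Glauber}. Accordingly, we write
$\beta_\k=\beta^0_\k+\sqrt{f_\k}\,(a'_\k+a''^\dag_{-\k})$, where $\beta^0$,
$a'$ and $a''$ are independent bosons in their vacuum, with energies $E_\k$,
$E_\k$ and $-E_\k$. This reproduces the thermal two-point functions, and
hence $S(\p,t)$.

The interaction splits as $V=V^0+V'$, where $V'$ contains the auxiliary
operators $a'$ and $a''$. Without $V'$ the auxiliary modes stay empty, and
one obtains the response $S^0$ for $f_\k=0$ at the same $n_0$ and $E_\k$. On
any normalized state $\Psi$ with empty auxiliary modes,
\begin{equation}
\|V'\Psi\|^2=g^2\int\frac{d^3k}{(2\pi)^3}\,
\chi_\k^2(u_\k^2+v_\k^2)f_\k\leq g^2\nx .
\end{equation}
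Duhamel's formula therefore gives
\begin{equation}\label{eq:upper}
|S(\p,t)-S^0(\p,t)|\leq|g|\sqrt{\nx}\,|t| .
\end{equation}
Suppose that $S^0$ has a pole of residue $Z$ at energy $E$. Integrating
against $\delta\,e^{iEt-\delta t}$ over $t>0$ and taking the real part, we
obtain for every $\delta>0$
\begin{equation}\label{eq:lorentz}
\int d\omega\,\frac{\delta^2A(\p,\omega)}{(\omega-E)^2+\delta^2}
\geq Z-\frac{|g|\sqrt{\nx}}{\delta}.
\end{equation}
The weight of the pole thus stays within a distance of order
$|g|\sqrt{\nx}/Z$ of $E$.

We have $\sqrt{\nx}\propto T^{3/4}$ in an ideal gas and
$\sqrt{\nx}\propto T$ for $T\ll g_Bn_0$. At fixed $g$, the two power laws
conjectured in Ref.~\cite{Field} therefore bound the thermal spreading of
spectral weight from above. For a broad resonance, our prefactor is larger
than the one proposed there.

\section{Conclusion}\label{sec:conclusion}

We have shown that the two-channel Bose polaron has no sharp quasiparticle
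branch at any positive temperature, and that its spectral function has no
gaps. This holds for a recoiling impurity of any mass at any interaction
strength, on both sides of the condensation transition. The variational
spectra converge to this continuous spectrum, and the weight of each of their
sharp branches goes to zero.

The proof does not involve the two-fluid structure that generates the
splittings in the truncated theories, and it works without a condensate. It
uses the fact that every mode of a thermal medium can be emptied as well as
filled. A state with no incoming or outgoing particles or holes must then be
transparent to classical waves, which is impossible when $g\neq0$.

Several questions remain. Our method gives no lower bound on the width, and
it does not count the maxima of $A$. Resolved peaks of finite width, such as
the doublet predicted in the optical response of a partially condensed
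gas~\cite{Oktel}, are compatible with the theorem. The fast pulses require a
cutoff function without zeros, so a sharp cutoff and the strict zero-range
limit are not covered. Nor are collisions between Bogoliubov excitations,
which are absent from the model.

Finally, it would be valuable to decide whether any exceptional momenta
occur. They can in closely related systems. In a fully interacting condensate
whose impurity has the same mass and interactions as the bosons, the impurity
at $\p=0$ excites the undamped Goldstone mode of a broken $SU(2)$ symmetry.

\appendix

\section{Time evolution and asymptotic operators}\label{app:dyson}

Let $N$ be the total number of particles and holes. It commutes with
$L_0=h+L_B$. The interaction changes $N$ by at most one, and
$V(N+1)^{-1/2}$ is bounded. On a normalized vector with $N=N_0$, the $j$th
term of the Dyson series in $V$ therefore has norm at most
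\begin{equation}
\frac{(C'|t|)^j}{j!}\sqrt{\frac{(N_0+j)!}{N_0!}}
\leq 2^{N_0/2}\,\frac{(C|t|)^j}{\sqrt{j!}} .
\end{equation}
This term contains at most $N_0+j$ excitations. The series thus converges on
\begin{equation}
\cD=\{\Psi:\ \|r^N\Psi\|<\infty\ \text{for all }r>1\}
\end{equation}
in each of the norms $\|r^N\Psi\|$, and it maps $\cD$ into itself.

The interaction is symmetric, so the series defines a unitary group
$e^{-iLt}$. Its generator equals $L_0+V$ on $D(L_0)\cap D(N^{1/2})$, where
$D(\cdot)$ denotes the domain. The same estimates apply at fixed $\p$, to the
truncations $\Pi_nL(\p)\Pi_n$, to the driven propagator $U_\zeta$, and to the
exponential series $e^{a^\dag(F)}$. They justify Eqs.~\eqref{eq:j} and
\eqref{eq:mollow} on $\cD$.

Since $\cD$ is invariant and is a core for $a(F)$, the integrated form of
Eq.~\eqref{eq:j} extends to the closed operators. All the $a^{(t)}(F)$, as
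well as $\ain(F)$ and $\aout(F)$, thus have the same domain and differ by
bounded operators. The operator $j_r$ preserves this domain because it
commutes with $a^{(r)}(F)$. Its commutator with $a^{(-t)}(F)$ is bounded and
integrable in $r$, so $R_t$ also preserves the domain. This justifies
Eq.~\eqref{eq:two}.

The displacement operators $\exp[a^{(t)}(F)^\dag-a^{(t)}(F)]$ converge in
norm as $t\to\pm\infty$, because their generators differ from the limiting
ones by operators whose norm tends to zero. The limits therefore satisfy the
Weyl form of the commutation relations. By the Stone--von Neumann theorem,
each normalized $F$ defines an ordinary incoming oscillator and an ordinary
outgoing one. The vacuum projector of an oscillator $a$ is
$\pi^{-1}\int d^2z\,e^{-|z|^2/2}e^{za^\dag-z^*a}$, so the projectors $Q_t$
converge in norm as well.

We also used the F.~and M.~Riesz theorem~\cite{Koosis}: a finite complex
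measure on the line whose Fourier transform vanishes on a half-line is
absolutely continuous. Suppose that $\hat\mu(t)=\int e^{-i\omega t}d\mu$ is
merely square integrable for $t>0$. Choose $\rho\in L^2$ whose transform
equals $\hat\mu$ for $t>0$. Then $(d\mu-\rho\,d\omega)/(\omega-i)$ is a
finite measure. Its transform vanishes for $t>0$, since
$(\omega-i)^{-1}=i\int_0^\infty dr\,e^{-i\omega r-r}$. Hence it is absolutely
continuous, and so is $\mu$. The case $t<0$ follows by reflection.

\section{Limit of a fast pulse}\label{app:pulse}

Here we prove Eq.~\eqref{eq:kick}. Throughout, $K$ is large, and all
constants are independent of $K$ and $\bkap$.

\subsection{Dispersive bounds}

Let $\theta$ be smooth, with compact support away from zero, and equal to one
for $1/2\leq|\q|\leq3$. The kernel
\begin{equation}
\mathcal K_t(\x)=\int\frac{d^3q}{(2\pi)^3}\,\theta(\q/K)\,
e^{i\q\cdot\x-iE_\q t}
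\end{equation}
satisfies
\begin{equation}\label{eq:kernel}
|\mathcal K_t(\x)|\leq CK^3(K^2|t|)^{-3/2}=C|t|^{-3/2}.
\end{equation}
This follows from stationary phase after the substitution $\q=K\q'$. The
constant is uniform because $E_{K\q'}/K^2\to q'^2/2m_B$, with all
derivatives, on the support of $\theta$.

For the pulse \eqref{eq:pulse}, the second term of Eq.~\eqref{eq:zeta}
carries the factor $v_\q/u_\q$. On the support of $\eta$, this factor and its
derivatives are $O(K^{-2})$. By Eq.~\eqref{eq:kernel}, the term is bounded by
$C\lambda K^{-2}(1+|t|)^{-3/2}$. Dropping it changes $\cS(t,t')$ by
$O(K^{-1/2})$ in norm, and we do so from now on.

The remaining term can be written in two ways:
\begin{align}
\zeta_t(\x)&=\lambda\int d^3y\,\mathcal K_t(\x-\y)W(\y)e^{i\k\cdot\y}
\label{eq:form1}\\
&=e^{i\vartheta}z_t(\x),\qquad z_t(\x)=\lambda W_t(\x-E'_\k t).
\label{eq:form2}
\end{align}
Here $\vartheta=\k\cdot\x-E_\k t$, the group velocity is
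$E'_\k=\nabla E_\k=K[\bkap/m_B+o(1)]$, and
\begin{equation}
W_t(\y)=\int\frac{d^3q}{(2\pi)^{3/2}}\,w(\q)\,
e^{i\q\cdot\y-it(E_{\k+\q}-E_\k-E'_\k\cdot\q)} .
\end{equation}
All derivatives of $E_\q$ of order two and higher are bounded for
$|\q|\geq1$. Hence, for $t$ in a bounded interval, $W_t$ and $\partial_tW_t$
are Schwartz functions with bounds uniform in $\k$. Also, $W_0=W$.

\subsection{Before and after the passage}

As a function of $\k$, the right side of Eq.~\eqref{eq:form1} is a Fourier
transform. Plancherel's theorem and Eq.~\eqref{eq:kernel} give
\begin{equation}\label{eq:avg}
\int_\bkap|\zeta_t(\x)|^2\leq\frac{C\lambda^2}{K^3}\,
\sup|\mathcal K_t|^2\,\|W\|_2^2\leq\frac{C}{|t|^3}.
\end{equation}
At fixed $\x$ and $t\neq0$, the left side tends to zero as $K\to\infty$, by
Eq.~\eqref{eq:form2} and the rapid decay of $W_t$.

Let $\rho_t(\x)$ be the position density of the impurity in the state
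$e^{-iLt}\Psi$, whose integral is $\|\Psi\|^2$. Since $D_t^2=|\zeta_t|^2$,
the Cauchy-Schwarz inequality gives
\begin{equation}
\int_\bkap\|D_te^{-iLt}\Psi\|\leq
\Big[\int d^3x\,\rho_t(\x)\int_\bkap|\zeta_t(\x)|^2\Big]^{1/2}.
\end{equation}
The right side is at most $C\|\Psi\|\,|t|^{-3/2}$. By dominated convergence,
first in $\x$ and then in $t$, we obtain for every $\tau>0$
\begin{equation}\label{eq:tail}
\lim_{K\to\infty}\int_\bkap\int_{|t|>\tau}dt\,\|D_te^{-iLt}\Psi\|=0 .
\end{equation}
Duhamel's formula bounds $\|[\cS(t,t')-1]\Psi\|$ by the integral of
$\|D_re^{-iLr}\Psi\|$ over $r$ between $t'$ and $t$. Therefore
\begin{equation}\label{eq:same}
\lim_{K\to\infty}\int_\bkap\|[\cS(t,t')-1]\Psi\|=0
\end{equation}
whenever $t$ and $t'$, finite or infinite, have the same sign.

\subsection{During the passage}

Let $0<\tau\leq1$, and let $\Psi^0$ be a finite sum of products of a Schwartz
function and a medium state $a^\dag(F_1)\cdots a^\dag(F_n)\Omega$ with
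$F_i\in\cT$. Such vectors are dense. With the detunings \eqref{eq:Delta},
which satisfy $|\Delta_{c,d}|\geq K^2/C$, define
\begin{align}
Y_t&=\frac{\zeta_t}{\Delta_c}\,\sigma^++\frac{\zeta_t^*}{\Delta_d}\,\sigma^-,\\
\Theta(t)&=\int_{-\tau}^tdr\,D_rY_r
=\Big(\frac{\sigma_c}{\Delta_c}+\frac{\sigma_d}{\Delta_d}\Big)
\int_{-\tau}^tdr\,|z_r|^2 .
\end{align}
Then $\|Y_t\|\leq CK^{-1/2}$ and $\|\partial_t\Theta\|\leq CK$. Moreover,
$\Theta(t)$ and its spatial derivatives are uniformly bounded, because the
time integral of $|W_r(\x-E'_\k r)|^2$ and of its spatial derivatives is
$O(1/K)$.

Set $\Psi^0_t=e^{-i\Theta(t)}\Psi^0$. A direct calculation gives
\begin{align}\label{eq:residual}
(i\partial_t&-L-D_t)(1+Y_t)\Psi^0_t\nn\\
&=-h\Psi^0_t-(L_B+V)(1+Y_t)\Psi^0_t+\mathcal R_t ,
\end{align}
where $\mathcal R_t=(i\partial_t-h)Y_t\Psi^0_t-D_t\Psi^0_t$. When the factors
$e^{\pm i\vartheta}$ are commuted to the left, the terms containing the
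detunings cancel $D_t\Psi^0_t$. What remains is
\begin{align}
\mathcal R_t={}&\frac{e^{i\vartheta}}{\Delta_c}
\Big(i\partial_t-\frac{\k\cdot\bpi}{M}-\frac{\bpi^2}{2M}-\nu\Big)
z_t\sigma^+\Psi^0_t\nn\\
&+\frac{e^{-i\vartheta}}{\Delta_d}
\Big(i\partial_t+\frac{\k\cdot\bpi}{m}-\frac{\bpi^2}{2m}\Big)
z^*_t\sigma^-\Psi^0_t .
\end{align}

The first two terms on the right of Eq.~\eqref{eq:residual} are uniformly
bounded. For the first, this follows from the bounds on the derivatives of
$\Theta$. For the second, note that $Y_t$ and $\Theta(t)$ commute with $L_B$
and $N$.

In $\mathcal R_t$, the operators in parentheses cost at most one power of
$K$, so the overall size is $\lambda K/K^2=O(K^{1/2})$. Each term also
contains a rapidly decreasing function of $\x-E'_\k t$, multiplying $\Psi^0$
or one of its derivatives. Hence
$\|\mathcal R_t\|\leq CK^{1/2}/(1+K^2t^2)$. Duhamel's formula now gives
\begin{equation}\label{eq:core}
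\big\|\big[U_\zeta(\tau,-\tau)-e^{-i\Theta(\tau)}\big]\Psi^0\big\|
\leq C_{\Psi^0}\big(\tau+K^{-1/2}\big),
\end{equation}
with a constant independent of $\tau$.

As $K\to\infty$,
\begin{equation}
\frac{\Delta_c}{K^2}\to\frac{|\bkap|^2m}{2m_BM},\qquad
\frac{\Delta_d}{K^2}\to-\frac{|\bkap|^2M}{2m_Bm}.
\end{equation}
Using the distance $|E'_\k|r$ as the integration variable in $\Theta(\tau)$,
we find that $\Theta(\tau)\to\Theta_\bkap$ at every $\x$, with $\Theta_\bkap$
given by Eq.~\eqref{eq:Theta}. Thus
$e^{-i\Theta(\tau)}\to e^{-i\Theta_\bkap}$ strongly, for each fixed $\tau$.

\subsection{Combining the three stages}

For $t'<-\tau<\tau<t$ we have
\begin{equation}
\langle\Xi,\cS(t,t')\Psi\rangle=
\langle\cS(\tau,t)\Xi,\,\cS(\tau,-\tau)\,\cS(-\tau,t')\Psi\rangle .
\end{equation}
By Eq.~\eqref{eq:same}, the factors $\cS(\tau,t)$ and $\cS(-\tau,t')$ may be
replaced by $1$ as $K\to\infty$. Replacing $\cS(\tau,-\tau)$ by
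$U_\zeta(\tau,-\tau)$ then costs at most
\begin{equation}
\varepsilon(\tau)=\|\Psi\|\,\|(e^{-iL\tau}-1)\Xi\|
+\|\Xi\|\,\|(e^{iL\tau}-1)\Psi\| ,
\end{equation}
which is independent of the pulse and vanishes as $\tau\to0$. By
Eq.~\eqref{eq:core}, the upper limit of the average in Eq.~\eqref{eq:kick} is
therefore at most
\begin{equation}
\varepsilon(\tau)+\|\Xi\|\big(2\|\Psi-\Psi^0\|+C_{\Psi^0}\tau\big).
\end{equation}
Letting $\tau\to0$ and then $\Psi^0\to\Psi$ completes the proof.

\end{document}
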